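\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\newcounter{para}
\newcommand{\para}[1]{\refstepcounter{para}\subsection*{\centering\thepara.~#1}}

\title{Segre's bound for arbitrary zero-dimensional schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be any zero-dimensional subscheme of $\pp^n$ over an algebraically closed field, and suppose that $\deg(Z\cap L)\le t\dim L$ for every linear subspace $L$ of positive dimension. We prove that $Z$ imposes independent conditions on forms of degree $t$. This follows from a sharp Castelnuovo-type lower bound for the whole Hilbert function, which needs no hypothesis on the position or the local structure of $Z$. Thus Segre's regularity bound, proved by Nagel and Trok for fat points, holds for every zero-dimensional scheme with a loss of at most one. We also show that there is no loss when $n\le 9$, when $\deg Z\ge n^2/2$, or when no subspace of dimension less than $n/4$ gives equality in Segre's condition.
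\end{abstract}

\para{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic, let $S=\kk[T_0,\dots,T_n]$, and let $Z\subset\pp^n$ be a zero-dimensional subscheme of degree $d\ge2$, with homogeneous ideal $I_Z$. Its Hilbert function $h_Z(j)=\dim(S/I_Z)_j$ increases until it reaches $d$. We write $r(Z)$ for the least $j$ with $h_Z(j)=d$, so that $r(Z)+1$ is the Castelnuovo--Mumford regularity of $I_Z$. Set
$$
\Seg(Z):=\max_L\left\lceil\frac{\deg(Z\cap L)-1}{\dim L}\right\rceil,
\qquad
\mu(Z):=\max_L\frac{\deg(Z\cap L)}{\dim L},
$$
where $L$ runs over the linear subspaces of positive dimension, $\pp^n$ included. Clearly $\mu(Z)\le\Seg(Z)+1$.

The problem considered here is to extend Segre's bound
\begin{equation}\label{segre}
r(Z)\le\Seg(Z)
\end{equation}
from sets of points to arbitrary schemes. We prove the following two theorems.

\begin{theorem}\label{th1}
For every zero-dimensional scheme $Z\subset\pp^n$ of degree $d\ge2$ and every $j\ge0$,
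$$
h_Z(j)\ \ge\ \min\Big\{d,\ 1+\frac{jd}{\mu(Z)}\Big\}.
$$
In particular $r(Z)\le\lceil\mu(Z)\rceil\le\Seg(Z)+1$.
\end{theorem}

\begin{theorem}\label{th2}
Put $t=\Seg(Z)$. Then $r(Z)\le t$, except possibly when both of the following hold:
\begin{itemize}
\item $3\le t\le (n-4)/2$;
\item some linear subspace $L$ with $1\le\dim L\le(n-1)/4$ satisfies $\deg(Z\cap L)=t\dim L+1$.
\end{itemize}
\end{theorem}

Since $d\le tn+1$, inequality (\ref{segre}) therefore holds for all schemes if $n\le9$, and for all schemes of degree greater than $n(n-4)/2+1$ in any $\pp^n$. In the case set aside by Theorem~\ref{th2} we fall short of (\ref{segre}) by one: we prove $r(Z)\le t+1$, and we do not know whether the value $t+1$ occurs. The bound on $h_Z$ in Theorem~\ref{th1} is an equality for all $j$ when $Z$ lies on a rational normal curve and $d\ge2n$.

\medskip

For fat points, with $\deg(Z\cap L)$ replaced by the sum of the multiplicities on $L$, Segre's bound was conjectured by Trung and by Fatabbi and Lorenzini \cite{FL}. Nagel and Trok \cite{NT} proved it by means of matroid partitions, and their theorem implies (\ref{segre}) for these schemes. For schemes with arbitrary local structure, Eisenbud and Harris \cite{EH} proved $h_Z(j)\ge\min\{d,1+jn\}$ under the hypothesis of linearly general position. When $d\ge2n$ that hypothesis implies $\mu(Z)=d/n$, and Theorem~\ref{th1} shows that this equality alone is enough. Without a position hypothesis, the best earlier bound of this kind known to us is
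$$
r(Z)\le\lceil(d-n-1)/\tau\rceil+1 ,
$$
where $Z$ spans $\pp^n$ and $\tau$ is the least dimension of a subspace $L$ with $\deg(Z\cap L)\ge\dim L+2$ (see \cite{Kwak}, \cite{LP}). One trisecant line makes this bound equal to $d-n$, while $\mu(Z)$ may still be $d/n$.

Our proof of Theorem~\ref{th1} rests on a growth inequality for modules over a finite algebra. It is a linear analogue of an inequality of Mann \cite{Mann} for sums of sets of integers, which Kvarda \cite{Kv} extended to lattice points. The plan of cutting into blocks and counting in each block is Kvarda's. Here the cutting is done by taking traces and residuals as in Hirschowitz's m\'ethode d'Horace \cite{Hi}, in the form where the trace is an arbitrary quotient (compare \cite{HS} and \cite{La} for vector bundles). The counting is replaced by a tangent space computation. Theorem~\ref{th2} uses in addition an argument of Migliore, Nagel and Zanello \cite{MNZ} on Gorenstein Hilbert functions.

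\para{Reduction of the problem}

From now on $Z$ is fixed and $\mu=\mu(Z)$. Choose coordinates so that $T_0$ vanishes at no point of $Z$. Let $A=H^0(Z,\mathcal O_Z)$, and let $V\subset A$ be the span of the functions $T_i/T_0$. Then $V$ contains $1$ and generates the algebra $A$. All $A$-modules will be finite-dimensional, and dimensions are taken over $\kk$. A product of subspaces means the span of the products of their elements, and $V^0=\kk$.

For a non-empty subscheme $Y\subset Z$, let $A_Y$ be the corresponding quotient of $A$ and $V_Y$ the image of $V$ in it. Then
\begin{itemize}
\item $h_Y(j)=\dim V_Y^j$;
\item $\ell(Y):=\dim V_Y-1$ is the dimension of the linear span of $Y$.
\end{itemize}
If $\deg Y\ge2$ then $\ell(Y)\ge1$, and the definition of $\mu$ gives
\begin{equation}\label{slope}
\deg Y\le\mu\,\ell(Y).
\end{equation}
In particular $\mu>1$. Theorem~\ref{th1} will follow from a statement about a single multiplication by $V$.

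\begin{proposition}\label{growth}
Let $M$ be an $A$-module and $X\subset M$ a subspace. Suppose that $X$ generates $M$ and that $VX$ contains no non-zero submodule of $M$. Then
$$
\dim VX\ \ge\ \dim X+\frac{\dim M}{\mu}.
$$
\end{proposition}

\begin{lemma}\label{red}
Proposition~\ref{growth} implies Theorem~\ref{th1}.
\end{lemma}

\begin{proof}
We show by induction on $j$ that every non-empty subscheme $Y\subset Z$ satisfies
$$
h_Y(j)\ge\min\{\deg Y,\ 1+j\deg Y/\mu\}.
$$
This is clear for $j=0$. Assume it for $j$, and let $J$ be the largest ideal of $A_Y$ contained in $V_Y^{j+1}$. If $J=A_Y$, then $h_Y(j+1)=\deg Y$.

Otherwise $J$ defines a subscheme $W\subset Y$ of degree $e\ge1$, and $V_W^{j+1}=V_Y^{j+1}/J$ contains no non-zero ideal of $A_W$. In particular $h_W(j)\le h_W(j+1)<e$, so the induction hypothesis gives $h_W(j)\ge1+je/\mu$. Apply Proposition~\ref{growth} to $M=A_W$ and to $X=V_W^j$, which contains $1$. We get
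$$
e>h_W(j+1)\ge 1+(j+1)e/\mu .
$$
Hence $(j+1)/\mu<1$, and so
$$
h_Y(j+1)=\dim J+h_W(j+1)\ge1+\frac{j+1}{\mu}(\dim J+e)=1+\frac{j+1}{\mu}\deg Y .
$$
This completes the induction. For $Y=Z$ and $j\ge\mu$ the bound reads $h_Z(j)\ge d$, whence $r(Z)\le\lceil\mu\rceil$.
\end{proof}

\para{The statement B and a Horace lemma}

The hypotheses of Proposition~\ref{growth} do not pass to submodules and quotients. We replace them by a self-dual condition which is suited to induction.

Let $M$ be an $A$-module. Its dual $M^*=\mathrm{Hom}_\kk(M,\kk)$ is an $A$-module by the rule $(ax')(x)=x'(ax)$. For $x\in M$ and $x'\in M^*$, define a linear form $[x,x']\in A^*$ by
$$
[x,x'](a)=x'(ax).
$$
Thus $[x,x']=0$ means that $x'$ vanishes on the submodule $Ax$.

A \emph{pair} on $M$ consists of subspaces $X\subset M$ and $X'\subset M^*$ such that $X'$ vanishes on $VX$. Equivalently, $[x,x']$ vanishes on $V$ for all $x\in X$ and $x'\in X'$. We call the pair
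\begin{itemize}
\item \emph{non-degenerate} if no non-zero $x\in X$ satisfies $[x,X']=0$ and no non-zero $x'\in X'$ satisfies $[X,x']=0$;
\item \emph{non-singular} if $X$ and $X'$ are non-zero and $[x,x']\ne0$ for all non-zero $x\in X$ and $x'\in X'$.
\end{itemize}

\subsubsection*{Statement $\B(M;X,X')$}

For a pair $(X,X')$ on $M$, this statement is the inequality
$$
\dim X+\dim X'\le\Big(1-\frac1\mu\Big)\dim M .
$$

Let $N\subset M$ be a submodule, and identify $(M/N)^*$ with $N^\perp\subset M^*$. A pair $(X,X')$ on $M$ determines
\begin{itemize}
\item its \emph{trace} $\big((X+N)/N,\ X'\cap N^\perp\big)$, a pair on $M/N$;
\item its \emph{residual} $\big(X\cap N,\ X'|_N\big)$, a pair on $N$.
\end{itemize}
In both cases the bracket of two elements equals the bracket of any representatives in $X$ and $X'$.

\begin{lemma}\label{horace}
If the trace and the residual satisfy $\B$, then $\B(M;X,X')$ holds.
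\end{lemma}

\begin{proof}
We have
\begin{align*}
\dim X&=\dim\,(X+N)/N+\dim(X\cap N),\\
\dim X'&=\dim(X'\cap N^\perp)+\dim X'|_N,
\end{align*}
and $\dim M=\dim M/N+\dim N$. Add the two inequalities.
\end{proof}

The next lemma chooses $N$ so that non-degeneracy is kept on both sides.

\begin{lemma}\label{cut}
Let $(X,X')$ be a non-degenerate pair on $M$. Suppose that $[u,u']=0$ for some non-zero $u\in X$ and $u'\in X'$. Then there is a submodule $N$, different from $0$ and $M$, for which the trace and the residual are both non-degenerate.
\end{lemma}

\begin{proof}
Put $X_1=\{x\in X:[x,u']=0\}$ and $N=AX_1$. Then $u\in N$ and $u'\in N^\perp$, so $N\ne0$ and $N\ne M$. Every $x\in N$ satisfies $[x,u']=0$, hence $X\cap N=X_1$.

Consider the residual. If $x\in X_1$ and $[x,X']=0$, then $x=0$ by hypothesis. If $x'\in X'$ and $[X_1,x']=0$, then $x'$ vanishes on $AX_1=N$, that is, $x'|_N=0$.

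Consider the trace. If $x\in X$ and $[x,X'\cap N^\perp]=0$, then in particular $[x,u']=0$, so $x\in N$. If $x'\in X'\cap N^\perp$ and $[X,x']=0$, then $x'=0$ by hypothesis.
\end{proof}

\para{Non-singular pairs and a differential lemma}

Let $X$ and $X'$ be vector spaces of dimensions $p,q\ge1$. Let $b:X\times X'\to\Omega$ be a bilinear map such that $b(x,x')\ne0$ whenever $x$ and $x'$ are non-zero. Hopf's lemma says that the values of $b$ span a space of dimension at least $p+q-1$. Indeed, the projectivized kernel of $X\otimes X'\to\Omega$ misses the Segre variety, which has dimension $p+q-2$.

We need this dimension to be reached already by one tangent space. In characteristic zero that follows from generic smoothness. The proof below works in every characteristic.

\begin{lemma}\label{diff}
With $b$ as above, a general $(x,x')\in X\oplus X'$ satisfies
$$
\dim\big(b(X,x')+b(x,X')\big)=p+q-1 .
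$$
\end{lemma}

\begin{proof}
For $z=(x,x')$ and $w=(y,y')$ in $X\oplus X'$, put
$$
D_z(w)=b(y,x')+b(x,y').
$$
This is bilinear in $(z,w)$, and $D_z(w)=D_w(z)$. The kernel of $D_z$ contains $(x,-x')$, so the largest rank $\rho$ of the maps $D_z$ is at most $p+q-1$. We prove that $\rho=p+q-1$ by induction on $p+q$.

We first recall a standard fact about linear spaces of maps: if $D_z$ has rank $\rho$ and $w\in\ker D_z$, then
\begin{equation}\label{pert}
D_v(w)\in\im D_z\quad\text{for all }v .
\end{equation}
To see this, choose $w_1,\dots,w_\rho$ whose images form a basis of $\im D_z$. If (\ref{pert}) failed for some $v$, the vectors
$$
D_{z+\varepsilon v}(w_1),\ \dots,\ D_{z+\varepsilon v}(w_\rho),\ D_v(w)
$$
would be independent for $\varepsilon=0$, hence for general $\varepsilon\in\kk$. But $D_v(w)=\varepsilon^{-1}D_{z+\varepsilon v}(w)$, so $D_{z+\varepsilon v}$ would have rank greater than $\rho$.

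Now fix $z=(x,x')$ with $x$ and $x'$ non-zero and $D_z$ of rank $\rho$. Put $T=\im D_z$ and
$$
K=\{y\in X:b(y,X')\subset T\},\qquad K'=\{y'\in X':b(X,y')\subset T\}.
$$
Then $E:=K\oplus K'$ is the set of all $w$ with $\im D_w\subset T$. It contains $z$, so $K$ and $K'$ are non-zero. If $E=X\oplus X'$, then $T$ contains all the values of $b$, and Hopf's lemma gives $\rho\ge p+q-1$. This covers the case $p=q=1$.

Otherwise, let $z_1$ be a general element of $E$. As $z\in E$, the map $D_{z_1}$ has rank $\rho$, so its image is $T$. For $w\in\ker D_{z_1}$, applying (\ref{pert}) to $z_1$ gives $D_w(v)=D_v(w)\in T$ for all $v$. Therefore $\ker D_{z_1}\subset E$. By the induction hypothesis for the restriction of $b$ to $K\times K'$, the kernel of $D_{z_1}|_E$ has dimension one. Hence $\rho=p+q-1$.
\end{proof}

\begin{lemma}\label{block}
Every non-singular pair $(X,X')$ on a module $M$ satisfies $\B(M;X,X')$.
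\end{lemma}

\begin{proof}
Let $p=\dim X$ and $q=\dim X'$. By Lemma~\ref{diff} there are non-zero $x\in X$ and $x'\in X'$ such that
$$
T=[X,x']+[x,X']\subset A^*
$$
has dimension $p+q-1$. Let $Y\subset Z$ be the non-empty subscheme defined by the ideal
$$
J=\{a\in A: ax=0\text{ and }ax'=0\}.
$$

We claim that $\deg Y\le\dim M$. The module $A_Y$ is isomorphic to the submodule $A\cdot(x,x')$ of $M\oplus M^*$. Equip $M\oplus M^*$ with the non-degenerate alternating form
$$
\langle(y,y'),(w,w')\rangle=w'(y)-y'(w).
$$
Since $A$ is commutative, for $a,c\in A$ we have
$$
\langle(ax,ax'),(cx,cx')\rangle=x'(cax)-x'(acx)=0 .
$$
So $A\cdot(x,x')$ is isotropic, and its dimension is at most $\dim M$. This proves the claim.

Every element of $T$ vanishes on $J$, by the definition of $J$, and on $V$, because $(X,X')$ is a pair. Thus $T$ is a space of linear forms on $A_Y/V_Y$, and
$$
p+q\le\deg Y-\ell(Y).
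$$
In particular $\deg Y\ge2$, so (\ref{slope}) applies and gives
$$
p+q\le\Big(1-\frac1\mu\Big)\deg Y\le\Big(1-\frac1\mu\Big)\dim M .
$$
This is the statement $\B(M;X,X')$.
\end{proof}

\para{The main theorem}

The following theorem contains Proposition~\ref{growth}, and hence Theorem~\ref{th1}.

\begin{theorem}\label{main}
The statement $\B(M;X,X')$ holds for every $A$-module $M$ and every non-degenerate pair $(X,X')$ on $M$.
\end{theorem}

\begin{proof}
We use induction on $\dim M$. If one of $X$ and $X'$ is zero, then so is the other by non-degeneracy, and $\B$ holds because $\mu>1$. If the pair is non-singular, apply Lemma~\ref{block}. In the remaining case Lemma~\ref{cut} provides a non-degenerate trace and a non-degenerate residual, both on modules of smaller dimension. They satisfy $\B$ by induction, and Lemma~\ref{horace} concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
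Take $X'=(VX)^\perp$, so that $(X,X')$ is a pair. If $[X,x']=0$, then $x'$ vanishes on $AX=M$, so $x'=0$. If $[x,X']=0$, then $Ax\subset VX$, so $x=0$. The pair is therefore non-degenerate, and Theorem~\ref{main} gives
$$
\dim X+\dim M-\dim VX\le\Big(1-\frac1\mu\Big)\dim M ,
$$
which is the required inequality.
\end{proof}

By Lemma~\ref{red}, Theorem~\ref{th1} is proved.

\para{The boundary case}

It remains to prove Theorem~\ref{th2}. We use two classical results on a standard graded $\kk$-algebra $G$ with Hilbert function $(g_i)$; see \cite[Theorems 4.2.10 and 4.2.12]{BH}.
\begin{itemize}
\item (Macaulay) If $i\ge1$ and $g_i\le i$, then $g_j\le g_i$ for all $j\ge i$.
\item (Green) Write $g_j=\sum_{u=\delta}^j\binom{a_u}{u}$ with $a_j>\dots>a_\delta\ge\delta\ge1$. Then a general linear form $y$ satisfies $\dim(G/yG)_j\le\sum_{u=\delta}^j\binom{a_u-1}{u}$.
\end{itemize}
The next lemma is obtained by the method of \cite{MNZ}. We include its proof.

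\begin{lemma}\label{gor}
Let $G$ be a standard graded Artinian Gorenstein algebra of socle degree $t+1$, with Hilbert function $(g_i)$. Then $g_i\ge\min\{g_1,\,2t+3\}$ for $1\le i\le t$.
\end{lemma}

\begin{proof}
Since $g_i=g_{t+1-i}$, it suffices to show that $g_{i+1}\ge\min\{g_i,2t+3\}$ whenever $i\ge1$ and $j:=t+1-i\ge i+2$. Let $y$ be a general linear form, and let $(c_u)$ be the Hilbert function of $G/yG$. The multiplication maps $y:G_i\to G_{i+1}$ and $y:G_{j-1}\to G_j$ are transposes of each other, so they have the same rank. Hence
$$
g_{i+1}=(g_j-c_j)+c_{i+1},\qquad g_j=g_i .
$$
As $i+1\ge2$, Macaulay's theorem gives $c_{i+1}\ge\min\{c_j,3\}$. If $c_j\le3$ we conclude that $g_{i+1}\ge g_i$.

Suppose that $c_j\ge4$. Green's theorem gives
$$
\sum_u\binom{a_u-1}{u}\ge4,\qquad g_j-c_j\ge\sum_u\binom{a_u-1}{u-1}.
$$
If $a_j\ge j+2$, the second sum is at least $\binom{j+1}{2}\ge4j-6$. Otherwise each $a_u$ equals $u$ or $u+1$. The first inequality then forces $a_u=u+1$ for $u=j,j-1,j-2,j-3$, and the second sum is again at least $4j-6$. In both cases $g_{i+1}\ge4j-3\ge2t+3$, because $2j\ge t+3$.
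\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $t=\Seg(Z)\ge1$ and suppose that $r(Z)>t$. Choose a subscheme $\Gamma\subset Z$ of least degree such that $h_\Gamma(t)<\deg\Gamma$. Put $e=\deg\Gamma\ge2$ and $m=\ell(\Gamma)\le n$. By the definition of $t$,
\begin{equation}\label{upper}
e\le tm+1 .
\end{equation}
As $\Gamma$ has a subscheme of degree $e-1$, minimality gives $h_\Gamma(t)=e-1$. So $V_\Gamma^t$ is the kernel of a linear form $\varphi$ on $A_\Gamma$. Again by minimality, $V_\Gamma^t$ contains no non-zero ideal. Hence $a\varphi\ne0$ for every non-zero $a\in A_\Gamma$, and $V_\Gamma^{t+1}=A_\Gamma$.

Consider the standard graded algebra
$$
R=\bigoplus_{i=0}^{t+1}V_\Gamma^i/V_\Gamma^{i-1}\qquad(V_\Gamma^{-1}=0),
$$
and put $\Delta_i=\dim R_i$. Then $\Delta_0=\Delta_{t+1}=1$, $\Delta_1=m$ and
\begin{equation}\label{sum}
e=2+\Delta_1+\dots+\Delta_t .
\end{equation}
Let $G$ be the quotient of $R$ by the kernels of the pairings $R_i\times R_{t+1-i}\to R_{t+1}$. It is a Gorenstein algebra of socle degree $t+1$, and its Hilbert function satisfies $g_i\le\Delta_i$. If $v\in V_\Gamma$ and $\varphi(vV_\Gamma^t)=0$, then $v\varphi=c\varphi$ for a scalar $c$, so $v=c$. The pairing therefore has no kernel in $R_1$, and $g_1=g_t=m$.

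If $t\le2$, or if $m\le2t+3$, then Lemma~\ref{gor} and the equality $g_1=g_t=m$ give $\Delta_i\ge m$ for $1\le i\le t$. By (\ref{sum}) this contradicts (\ref{upper}). Hence $t\ge3$ and $n\ge m\ge2t+4$, which is the first condition of the theorem.

Now let $\kappa=\min\{\Delta_1,\dots,\Delta_t\}$. By (\ref{upper}) and (\ref{sum}) we have $\kappa\le m-1$. Since $\Delta_1$ and $\Delta_t$ are at least $m$,
$$
e\ge2+2m+(t-2)\kappa\ge t\kappa+4 .
$$
On the other hand, Proposition~\ref{growth} applies to $M=A_\Gamma$ and $X=V_\Gamma^{i-1}$ for $1\le i\le t$, and gives $e\le\mu\kappa$. Thus $(\mu-t)\kappa\ge4$, and in particular $\mu>t$. Let $L$ be a linear subspace with $\deg(Z\cap L)=\mu\dim L$ and $\dim L\ge1$. Then
$$
t\dim L<\deg(Z\cap L)\le t\dim L+1 .
$$
So $\deg(Z\cap L)=t\dim L+1$ and $\mu-t=1/\dim L$. It follows that $4\dim L\le\kappa\le n-1$, which is the second condition.
\end{proof}

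\begin{remark}
One cannot hope to prove (\ref{segre}) by showing that a minimal scheme which fails in degree $t$ has too large a degree for its own span. Let $C=\kk[x,y,z]/(x,y,z)^4$, and let $G=C\ltimes C^*$ be Stanley's Gorenstein algebra with Hilbert function $(1,13,12,13,1)$ \cite{St}. The scheme $\Gamma=\Spec G\subset\mathbf A^{13}\subset\pp^{13}$ has degree $40=3\cdot13+1$ and imposes $39$ conditions on cubics. Every non-zero ideal of $G$ contains the socle, so every proper subscheme of $\Gamma$ imposes independent conditions on cubics. Segre's condition for $t=3$ holds on the span of $\Gamma$. It fails on the $\pp^3$ spanned by the subscheme $\Spec C$, of degree $20$, although that subscheme itself imposes independent conditions on cubics.
\end{remark}

\end{document}
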